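\documentclass[10pt]{amsart}
\usepackage{amsthm, amsfonts, amssymb, amsmath, amscd}
\usepackage[margin=3.5cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Cstar}{\mathrm{C^*}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Lg}{\mathrm{Lg}}
\newcommand{\tsr}{\operatorname{tsr}}
\newcommand{\csr}{\operatorname{csr}}
\newcommand{\gsr}{\operatorname{gsr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title{Homotopical stable ranks via connected components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Nica's theorem that a dense and spectral morphism of Banach algebras preserves the connected and the general stable ranks. Both ranks are read off one map between sets of components, and a lemma on dense submodules shows that the morphism leaves this map unchanged. Comparing components also reproves, and strengthens, Nica's computation for tensor products of extensions of $\K$ by $C(X)$, without the theorem of Nistor on which it rested.
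\end{abstract}

\maketitle

\section{Introduction}
The connected stable rank and the general stable rank go back to Rieffel \cite{Rie83}. They record the size from which on every unimodular column is a column of an invertible matrix; for the connected stable rank, the matrix must lie in the identity component. Nica \cite{Nic09} studied the two side by side, under the name of \emph{homotopical} stable ranks. We take the main theorem of that paper to be its answer to a question originating with Swan \cite{Swa77}: \emph{a spectrum-preserving morphism with dense image preserves both homotopical stable ranks} \cite[Thm.10.3]{Nic09}.

The proof in \cite{Nic09} establishes four inequalities in turn. It uses a recognition lemma for unimodular columns, approximation arguments for columns and for matrices, a broken-line construction, and a quoted theorem of Swan on the spectrality of matrix amplifications. Each half of the theorem has one other proof that we know of (see the survey \cite{Nic10}). For the connected stable rank, one can use the piecewise-linear homotopy lemma of \cite{Nic08}. For the general stable rank, one can use the invariance of the monoid of finitely generated projective modules \cite{Bos90}, which rests on Swan's theorem and on holomorphic functional calculus.

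Our proof treats both ranks, and both directions, at once. The two ranks depend only on the last-column maps $\pi_0\GL_m\to\pi_0\Lg_m$, so it suffices to compare components. The algebra needed for this is one elimination step, which shows that a dense submodule of a free module of finite rank is the whole module. The topology needed is that a locally constant function on a connected set is constant. We quote neither Swan's theorem nor any lemma of \cite{Nic09}, and we construct no paths or approximate inverses.

The paper is arranged as follows. Section~\ref{components} expresses the ranks in terms of components, and Section~\ref{swan} proves the main theorem (Theorem~\ref{main}). The remaining two sections, which the main theorem does not need, apply the same method to the closing theorem of \cite{Nic09}. That theorem computes the homotopical stable ranks of certain tensor products of extensions. Its original proof combines Nistor's computation of their topological stable rank \cite{Nis86} with estimates for matrix algebras, quotients, inductive limits and extensions. Section~\ref{extensions} replaces all of these by one lifting argument, and Section~\ref{tensor} deduces a stronger result (Theorem~\ref{symbol}).

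\section{Conventions. Notations}
Banach algebras are complex and unital, and morphisms are continuous and unital. A morphism $\phi:A\to B$ is applied entrywise to matrices. It is \emph{dense} if its image is dense, and \emph{spectral} if $\phi^{-1}(B^\times)=A^\times$, where $A^\times$ is the invertible group.

Elements of $A^m$ are columns, and $A^m$ is a right $A$-module. A column $a$ is \emph{unimodular} if $ba=1$ for some row $b$; over a $\Cstar$-algebra, this means that $a^*a$ is invertible. The set of unimodular columns is denoted $\Lg_m(A)$. The group $\GL_m(A)$ and its identity component $\GL_m^0(A)$ act on it by left multiplication.

The \emph{connected stable rank} $\csr A$ is the least $n\geq 1$ such that $\GL^0_m(A)$ is transitive on $\Lg_m(A)$ for all $m\geq n$. The \emph{general stable rank} $\gsr A$ is defined in the same way with $\GL_m(A)$, so $\gsr A\leq\csr A$. The \emph{topological stable rank} $\tsr A$ is the least $n\geq 1$ such that $\Lg_n(A)$ is dense in $A^n$. A rank is infinite if no such $n$ exists.

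We write $\pi_0$ for the set of connected components. Components of an open subset of a Banach space are open.

\section{Stable ranks and components}\label{components}
We begin with a basic observation of Rieffel \cite[\S8]{Rie83}. If $ba=1$, then the matrix $1+ub$ takes $a$ to $a+u$, and it lies in $\GL_m^0(A)$ for every small column $u$. So the $\GL_m^0(A)$-orbits in $\Lg_m(A)$ are open in $A^m$. Being connected as well, they are the components of the open set $\Lg_m(A)$.

Taking the last column of a matrix induces a map $\lambda_A:\pi_0\GL_m(A)\to\pi_0\Lg_m(A)$. The set of last columns is the $\GL_m(A)$-orbit of $(0,\dots,0,1)^T$, hence a union of components. Therefore:
\begin{itemize}
\item[(csr)] $\GL_m^0(A)$ is transitive on $\Lg_m(A)$ if and only if the target of $\lambda_A$ is a point;
\item[(gsr)] $\GL_m(A)$ is transitive on $\Lg_m(A)$ if and only if $\lambda_A$ is onto.
\end{itemize}
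A morphism $A\to B$ gives a commutative square
\begin{equation}\label{square}
\begin{CD}
\pi_0\GL_m(A) @>>> \pi_0\GL_m(B)\\
@V{\lambda_A}VV @VV{\lambda_B}V\\
\pi_0\Lg_m(A) @>>> \pi_0\Lg_m(B).
\end{CD}
\end{equation}

The next lemma is our test for the horizontal maps to be bijective. It is a path-free relative of Bost's \cite[Prop.A.2.6]{Bos90} and of its adaptation in \cite[\S5]{Nic08}.

\begin{lem}\label{cover}
Let $f:U\to V$ be a continuous map with dense image between open subsets of Banach spaces. Suppose that $V$ is covered by open sets $W$ such that each $f^{-1}(W)$ lies in a single component of $U$. Then $f$ induces a bijection $\pi_0U\to\pi_0V$.
\end{lem}

\begin{proof}
Every non-empty open subset of $V$ has non-empty preimage. Applied to components, this gives surjectivity. For $y\in W$, let $c(y)$ be the component of $U$ containing $f^{-1}(W)$. This is independent of $W$, since two choices $W,W'$ have $f^{-1}(W\cap W')\neq\emptyset$. Thus $c$ is locally constant, hence constant on components of $V$. As $c(f(x))$ is the component of $x$, injectivity follows.
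\end{proof}

\section{Swan's problem}\label{swan}
The spectral hypothesis is used once, in the following analogue of Nakayama's lemma.

\begin{lem}\label{submodule}
Let $\phi:A\to B$ be a spectral morphism, and let $N$ be a submodule of $A^m$ such that $\phi(N)$ is dense in $B^m$. Then $N=A^m$.
\end{lem}

\begin{proof}
We induct on $m$, the case $m=0$ being trivial. As $B^\times$ is open, $N$ contains a column whose last entry has invertible image. That entry is invertible in $A$, so $N$ contains a column $(v,1)$ with $v\in A^{m-1}$. The module map
\[\rho:A^m\to A^{m-1},\qquad \rho(u,t)=u-vt\]
has kernel $(v,1)A\subseteq N$. The same formula, with $\phi(v)$ in place of $v$, defines a continuous surjection $B^m\to B^{m-1}$ which carries $\phi(N)$ onto $\phi(\rho(N))$. So the latter is dense. By induction $\rho(N)=A^{m-1}$, whence $N=A^m$.
\end{proof}

We can now prove Nica's theorem \cite[Thm.10.3]{Nic09}.

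\begin{thm}\label{main}
If $\phi:A\to B$ is a dense and spectral morphism, then $\csr A=\csr B$ and $\gsr A=\gsr B$.
\end{thm}

\begin{proof}
Let $\alpha$ be an $m\times k$ matrix over $A$ such that $\phi(\alpha)$ is right-invertible. Then $\phi(\alpha A^k)$ is dense in $\phi(\alpha)B^k=B^m$. By Lemma~\ref{submodule} we have $\alpha A^k=A^m$, that is, $\alpha$ is right-invertible. Transposing and passing to opposite algebras gives the same for left-invertibility. Hence
\[\Lg_m(A)=\phi^{-1}\big(\Lg_m(B)\big),\qquad \GL_m(A)=\phi^{-1}\big(\GL_m(B)\big).\]
Each of $\Lg_m(B)$ and $\GL_m(B)$ is a union of open balls, and the preimage of such a ball is non-empty and convex. By Lemma~\ref{cover}, both horizontal maps in \eqref{square} are bijections, for every $m$. The theorem follows from (csr) and (gsr).
\end{proof}

\begin{rem}
The two bijections are not new. The one for $\Lg_m$ is in \cite{Nic08}, and the one for $\GL_m$ is part of the Karoubi--Swan density theorem (see \cite[Appendix]{Bos90}). The last-column map is familiar from stabilization results such as \cite{CL86}. The conclusion about square matrices is Swan's \cite[Lem.2.1]{Swa77}, where elimination is also the underlying idea; Schweitzer \cite{Sch92} gave a proof by means of simple modules.

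The savings here are of two kinds. Working with submodules handles columns and square matrices in one induction, with no control of norms. Working with the square \eqref{square} makes a separate argument for the general stable rank unnecessary.
\end{rem}

\section{Extensions}\label{extensions}
Let $\K$ denote the compact operators on a separable, infinite-dimensional Hilbert space, and let $\otimes$ be the maximal tensor product. In this section $D$ and $E$ are unital $\Cstar$-algebras, and $E$ contains $\K$ as a closed ideal. Put
\[R=D\otimes E,\qquad Q=D\otimes (E/\K).\]
The kernel $J$ of the quotient map $\sigma:R\to Q$ is the closed span of the elementary tensors $d\otimes\kappa$ with $\kappa\in\K$. We identify $\K$ with $1\otimes\K$. The projections of $\K$ then contain an approximate identity for $J$.

Given a projection $p\in\K$, choose partial isometries $s_1,s_2,\ldots\in\K$ with $s_k^*s_k=p$ and mutually orthogonal ranges. They have two properties:
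\begin{itemize}
\item[(i)] $js_k\to 0$ for every $j\in J$;
\item[(ii)] the sequence $(s_k^*xs_k)$ is totally bounded for every $x\in R$.
\end{itemize}
For elementary tensors, (i) holds because $s_k^*\to 0$ strongly and $\kappa$ is compact, while (ii) holds because $p\K p$ is finite-dimensional. Both properties pass to sums and to norm limits, as $\|s_k\|\leq 1$.

We say that a unital $\Cstar$-algebra has \emph{scalar simple quotients} if each of its maximal two-sided ideals is the kernel of a character.

\begin{lem}\label{scalar}
If $Q$ has scalar simple quotients, then so does $R$.
\end{lem}

\begin{proof}
It suffices to show that every maximal ideal $M$ of $R$ contains $J$. If $M$ does not, then $1-j\in M$ for some $j\in J$. By (i), each projection $p\in\K$ is the limit of $s_k^*(1-j)s_k\in M$. As $M$ is closed, it contains an approximate identity for $J$. So it contains $J$, a contradiction.
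\end{proof}

We will correct a lift of a unimodular column by adding a column nearly orthogonal to it. This strategy appears in Brown's generalizations \cite[Thm.3.12, Cor.3.15]{Bro07} of Nistor's work, where the correction comes from the Dixmier--Douady theorem or from the corona factorization property. In our setting it can be written down.

\begin{lem}\label{room}
Assume that $Q$ has scalar simple quotients. Let $y\in\Lg_m(Q)$ with $m\geq2$, and let $p\in\K$ be a projection. Then there are columns $w_n\in J^m$ such that $w_n^*w_n\to p$, and $a^*w_n\to0$ for every lift $a\in R^m$ of $y$.
\end{lem}

\begin{proof}
Put $q=1_m-y(y^*y)^{-1}y^*$, so that $y^*q=0$. The left ideal generated by the entries of all columns in $qQ^m$ is two-sided, and it contains the entries of $q$. If it were proper, some character would annihilate $q$, and the scalar matrix $1_m$ would have rank one. So there are $\zeta_1,\dots,\zeta_N\in qQ^m$ whose entries generate $Q$ as a left ideal. In other words, $h=\sum\zeta_i^*\zeta_i$ is invertible. Lift each $\zeta_ih^{-1/2}$ to $z_i\in R^m$. Then
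\[\sum z_i^*z_i\in 1+J,\qquad a^*z_i\in J\quad\text{for every lift $a$ of $y$}.\]

By (ii), after passing to a subsequence of $(s_k)$, we may assume that $s_k^*z_i^*z_is_k$ converges to some $h_i$ for each $i$. By (i), $\sum h_i=p$. Define
\[w_n=z_1s_{k_1}+\dots+z_Ns_{k_N},\]
where $n\leq k_1<\dots<k_N$ are chosen successively so that $\|s_{k_i}^*z_i^*z_ls_{k_l}\|<1/n$ whenever $i<l$. This is possible by (i), since $s_{k_i}^*z_i^*z_l\in J$. The cross terms of $w_n^*w_n$ tend to $0$, so $w_n^*w_n\to\sum h_i=p$. Finally, $a^*w_n\to0$ by (i) again.
\end{proof}

\begin{thm}\label{lifting}
Assume that $Q$ has scalar simple quotients, and let $m\geq2$. Then the map $\sigma:\Lg_m(R)\to\Lg_m(Q)$ is onto, has connected fibers, and induces a bijection on $\pi_0$.
\end{thm}

\begin{proof}
Let $y\in\Lg_m(Q)$, say $y^*y\geq\delta>0$. Take any lifts $a_0,a_1\in R^m$ of $y$, and put $a_t=(1-t)a_0+ta_1$ for $0\leq t\leq1$. The positive parts $j_t=(\delta-a_t^*a_t)_+$ form a compact subset of $J$. Choose $C>0$ and a projection $p\in\K$ such that $\|j_t\|\leq C^2$ and $\|j_t-pj_tp\|\leq\delta/2$ for all $t$. Then
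\[a_t^*a_t+C^2p\ \geq\ \delta-j_t+pj_tp\ \geq\ \delta/2.\]
With $w_n$ as in Lemma~\ref{room}, we have
\[(a_t+rw_n)^*(a_t+rw_n)\longrightarrow a_t^*a_t+r^2p\]
uniformly for $t\in[0,1]$ and $r\in[0,C]$.

Take $r=C$. For large $n$, the segment from $a_0+Cw_n$ to $a_1+Cw_n$ consists of unimodular lifts of $y$. In particular, the fiber over $y$ is non-empty. If $a_0$ and $a_1$ are themselves unimodular, take $t=0,1$. For large $n$, the segments from $a_0$ to $a_0+Cw_n$ and from $a_1$ to $a_1+Cw_n$ also lie in the fiber. So the fiber is connected.

Since $\sigma:R^m\to Q^m$ is an open map, the images of the components of $\Lg_m(R)$ form an open cover of $\Lg_m(Q)$. The fibers being connected, each component is the preimage in $\Lg_m(R)$ of its image. Now apply Lemma~\ref{cover}.
\end{proof}

\section{Tensor products of extensions}\label{tensor}
Let $X_1,\dots,X_n$ and $Z$ be non-empty compact Hausdorff spaces, and let $0\to\K\to A_i\to C(X_i)\to0$ be extensions in which each $A_i$ is a unital $\Cstar$-algebra. Put
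\[A=A_1\otimes\dots\otimes A_n\otimes C(Z),\qquad X=X_1\times\dots\times X_n\times Z.\]

\begin{thm}\label{symbol}
The quotient map $A\to C(X)$ induces a bijection $\pi_0\Lg_m(A)\to\pi_0\Lg_m(C(X))$ for every $m\geq2$. Consequently,
\[\max\{\csr A,2\}=\max\{\csr C(X),2\},\qquad \gsr C(X)\leq\gsr A.\]
\end{thm}

\begin{proof}
Let $R_k$ be obtained from $A$ by replacing $A_i$ with $C(X_i)$ for all $i>k$. Thus $R_n=A$ and $R_0=C(X)$, and each map $R_k\to R_{k-1}$ has the form considered in Section~\ref{extensions}. Since $R_0$ is commutative, Lemma~\ref{scalar} shows that every $R_k$ has scalar simple quotients. Theorem~\ref{lifting} gives the bijection, and (csr) gives the equality.

For $m\geq2$, the square \eqref{square} shows that $\lambda_{C(X)}$ is onto whenever $\lambda_A$ is. For $m=1$, the map $\lambda_{C(X)}$ is onto by commutativity. The inequality now follows from (gsr).
\end{proof}

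Nica's statement is \cite[Thm.13.2]{Nic09} when $Z$ is a point, and \cite[Cor.13.6]{Nic09} in general. Its hypotheses involve the topological stable rank. To interpret them, we use two classical facts from \cite{Rie83}: for a compact Hausdorff space $X$ of covering dimension $\dim X$,
\[\tsr C(X)=\lfloor\tfrac12\dim X\rfloor+1,\qquad \csr C(X)\leq\tsr C(X)+1.\]

\begin{cor}\label{nica}
Assume that $\dim X\neq1$.

a) If $\csr C(X)>\tsr C(X)$, then $\csr A=\csr C(X)$.

b) If $\gsr C(X)>\tsr C(X)$, then $\csr A=\csr C(X)$ and $\gsr A=\gsr C(X)$.
\end{cor}

\begin{proof}
a) If $\dim X=0$, then every map $X\to\C^m\setminus\{0\}$ is homotopic to one with finite range, hence to a constant. So $\csr C(X)=1$, contrary to the hypothesis. Therefore $\dim X\geq2$ and $\csr C(X)>\tsr C(X)\geq2$. Theorem~\ref{symbol} gives $\csr A=\csr C(X)$.

b) The hypothesis forces $\gsr C(X)=\csr C(X)=\tsr C(X)+1$. By Theorem~\ref{symbol} and part a),
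\[\gsr C(X)\leq\gsr A\leq\csr A=\csr C(X)=\gsr C(X).\qedhere\]
\end{proof}

The inequality $\csr A\leq\csr C(X)$ is already in \cite[Prop.3.4]{Nis86}. What Theorem~\ref{symbol} adds to the known results is the reverse inequality whenever $\csr C(X)\geq3$, whatever the topological stable rank may be.

\begin{ex}
Let $\mathcal{T}$ be the Toeplitz algebra, an extension of $\K$ by $C(S^1)$. The $n$-torus has $\csr C(T^n)=\lceil n/2\rceil+1$ by \cite[Thm.5.3]{Nic09}. Hence $\csr\mathcal{T}^{\otimes n}=\lceil n/2\rceil+1$ for all $n\geq3$. For even $n$ this is outside the scope of Corollary~\ref{nica}, because then $\csr C(T^n)=\tsr C(T^n)$.
\end{ex}

\end{document}
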